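# Sample, scan, subtract: a short reduction from small-weight APSP to unweighted APSP and Min-Witness Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Vassilevska Williams and Xu reduced all-pairs shortest paths (APSP) with weights up to $n^{3-\omega}$ to unweighted directed APSP and to Min-Witness Product, with threshold exponents $7/3$ and $11/5$. We give a short, self-contained proof that needs no witness finding, no hitting-set argument and no equality or dominance product. It uses one random sample, one product of polynomial matrices, and sorting. The same proof gives the stronger exponents $5/2$ and $7/3$, which Fischer obtained through a theory of low-rank APSP that uses additive combinatorics.

## 1. Introduction

The *min-plus product* of an $n_1\times n_2$ matrix $A$ and an $n_2\times n_3$ matrix $B$ is
$$(A\star B)_{ij}=\min_k(A_{ik}+B_{kj}).$$
Let $M^*(n_1,n_2,n_3\mid \ell)$ be the randomized time to compute it when the entries lie in $\{0,\dots,\ell\}\cup\{\infty\}$. Let $M(n_1,n_2,n_3)$ be the time for ordinary matrix multiplication, so that $M(n,n,n)=n^{\omega+o(1)}$.

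The *Min-Witness Product* of two $n\times n$ Boolean matrices $X,Y$ gives, for each $(i,j)$, the least $k$ with $X_{ik}=Y_{kj}=1$.

### Previous results

The *Strong APSP Hypothesis* says that APSP on undirected graphs with weights in $\{1,\dots,n^{3-\omega}\}$ requires $n^{3-o(1)}$ randomized time. The main theorem of Chan, Vassilevska Williams and Xu is the following.

> **[CVX23, Theorem 1.1].** Under the Strong APSP Hypothesis, unweighted directed APSP requires $n^{7/3-o(1)}$ time, and Min-Witness Product requires $n^{11/5-o(1)}$ time.

They also obtain the bound $n^{2+\beta-o(1)}$ for digraphs with $n^{1+\beta}$ edges, when $\beta\le 1/3$. These bounds come from their "key reduction" [CVX23, Theorem 3.2]. Their counting equivalences and Balog–Szemerédi–Gowers variants are separate results and are not treated here.

Fischer [Fis26] raised the two exponents to $5/2$ and $7/3$, among many other results. His approach rests on an algorithm for instances of low "select-plus rank", which relies on additive combinatorics.

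Alman and Vassilevska Williams [AV26] have since refuted the hypothesis by solving APSP in $O(n^{2.9995})$ time. The content of these theorems is therefore the black-box reductions that prove them. We prove such reductions with explicit running times and make no use of [AV26].

### Results

**Theorem 1.** *Let $\varepsilon>0$ and $0<\beta\le 1/2$ be constants. Suppose we are given either*

* *(a) an $O(n^{2+\beta-\varepsilon})$-time algorithm for APSP on unweighted digraphs with $n$ vertices and at most $n^{1+\beta}$ edges, or*
* *(b) an $O(n^{7/3-\varepsilon})$-time algorithm for Min-Witness Product.*

*Using it as a black box, we can compute min-plus products of $n\times n$ matrices with entries up to $n^{3-\omega}$ in randomized time $n^{3-\varepsilon/5+o(1)}$. We can also solve directed or undirected APSP with weights in $\{1,\dots,n^{3-\omega}\}$ in randomized time $n^{3-\varepsilon/15+o(1)}$.*

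This contains [CVX23, Theorem 1.1] and its sparse version, for every value of $\omega$. Taking $\beta=1/2$ gives the exponent $5/2$.

Theorem 1 follows quickly from the next inequality. It says that an oracle for thin products with small entries saves a factor $\lambda$ on the two classical bounds, $n_1n_2n_3$ and $\ell\cdot M(n_1,n_2,n_3)$.

**Theorem 2.** *For positive integers $s,\lambda$ with $s\lambda^4\le \ell$,*
$$M^*(n_1,n_2,n_3\mid\ell)=\widetilde O\!\left(\Big\lceil \frac{n_2}{s}\Big\rceil\, M^*(n_1,s,n_3\mid s\lambda^4)+\frac{n_1n_2n_3+\ell\cdot M(n_1,n_2,n_3)}{\lambda}\right).$$

### What is new

The contribution is the proof; the exponents $5/2$ and $7/3$ are Fischer's. For each output entry, we take the best index in a random sample and ask how much the true minimum improves on it.

* **A large improvement is visible after rounding.** Few indices beat the sample, so we can afford to scan every block in which the oracle sees an improvement. This replaces the witness enumeration of [CVX23], which uses repeated subsampling, isolation and bit-by-bit recovery.
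* **A small improvement leaves few candidate values.** We test all of them with a single matrix product modulo a random number, and subtract the false matches. This replaces one generalized equality product per sampled index, each with its own high- and low-frequency cases.

The carry-removal step and the rescaling lemma of [CVX23] are not needed either. Sharing one product across the whole sample also explains the better exponents: the oracle's entries need only be about $s$, rather than about $s^2$.

For completeness, Section 5 uses the same outline to prove the key reduction of [CVX23] exactly as stated there. Theorems 1 and 2 do not depend on that section.

### Borrowed ideas

Rounding combined with sampled indices appears in [BGSV16, CVX23]. Identity (3) below is Fredman's trick [Fre76]. Counting modulo a random number and subtracting the erroneous terms is due to Chi, Duan, Xie and Zhang [CDXZ22]. Kasliwal, Polak and Sharma [KPS25] used that device to remove additive combinatorics from preprocessed 3SUM. Saha and Ye [SY26] also scan blocks flagged by a thin product. The two gadgets in Section 4 are from [CVX21, CVX23] and are reproved there.

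## 2. Conventions

Let $N=n_1n_2n_3\ell$. We use a word RAM with $O(\log N)$-bit words, and $\widetilde O$ hides factors polylogarithmic in $N$. The costs $M$ and $M^*$ include reading the input and writing the output.

A randomized oracle can be amplified by majority vote, so we treat its answers as correct. Expected time bounds become worst-case bounds by truncating and repeating.

We use two standard facts.

**(F1)** Matrices of polynomials of degree $O(P)$ with $0/1$ coefficients can be multiplied in time $\widetilde O(P\cdot M(n_1,n_2,n_3))$. To do so, evaluate at $O(P)$ points modulo a large enough prime, multiply, and interpolate, using fast polynomial arithmetic.

**(F2)** Multiplying the bound on the entries by $c\ge1$ increases $M^*$ by a factor $O(c^2)$. To see this, split each matrix into $O(c)$ matrices by ranges of values, with $\infty$ elsewhere. Then shift each range to start at $0$ and multiply all pairs.

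## 3. Proof of Theorem 2

We may assume that all entries are finite: replace $\infty$ by $2\ell+1$, and read outputs above $2\ell$ as $\infty$. This changes $\ell$ only by a constant factor. Write
$$w_{ij}(k)=A_{ik}+B_{kj},\qquad C=A\star B,\qquad V=n_1n_2n_3,\qquad M=M(n_1,n_2,n_3),$$
and set
$$q=s\lambda,\qquad t=s\lambda^4,\qquad g=\lceil \ell/t\rceil,\qquad P=\lceil\ell/\lambda\rceil .$$

For each $(i,j)$, the algorithm *records* some of the values $w_{ij}(k)$ and outputs the least one recorded. It is correct provided that $C_{ij}$ is recorded.

### Step 1: Sample

Draw a list $H$ of $q$ independent uniform indices from $\{1,\dots,n_2\}$, and compute
$$U_{ij}=\min_{h\in H}w_{ij}(h).$$
This takes time $O(qn_1n_3)=O(\ell M/\lambda)$.

Call $k$ *better* for $(i,j)$ if $w_{ij}(k)<U_{ij}$. One further uniform index is better only if its value is the strict minimum among $q+1$ independent samples. By symmetry, this has probability at most $1/(q+1)$. Hence
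$$\mathbb E\big[\text{number of better indices for }(i,j)\big]\le n_2/q. \tag{1}$$

### Step 2: Scan

*This step records $C_{ij}$ whenever $C_{ij}\le U_{ij}-2g$.*

The rounded values $\tilde w_{ij}(k)=g\,(\lfloor A_{ik}/g\rfloor+\lfloor B_{kj}/g\rfloor)$ satisfy
$$\tilde w_{ij}(k)\le w_{ij}(k)<\tilde w_{ij}(k)+2g. \tag{2}$$

Cut $\{1,\dots,n_2\}$ into $\lceil n_2/s\rceil$ blocks of size at most $s$. For each block $K$, one oracle call of cost $M^*(n_1,s,n_3\mid t)$ gives $\min_{k\in K}\tilde w_{ij}(k)$ for all $(i,j)$. Whenever this minimum is at most $U_{ij}-2g$, *scan* the block: record $w_{ij}(k)$ for every $k\in K$.

If $C_{ij}\le U_{ij}-2g$, the left inequality in (2) shows that a block containing a minimizer is scanned. The right inequality shows that every block scanned for $(i,j)$ contains a better index. By (1), all the scans together take expected time
$$O(n_1n_3\cdot s\cdot n_2/q)=O(V/\lambda).$$

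### Step 3: Subtract

*This step records $C_{ij}$ whenever $C_{ij}>U_{ij}-2g$.*

In this case $C_{ij}=w_{ij}(h)-d$ for some $h\in H$ and some integer $0\le d<2g$. The number of such pairs $(h,d)$ is at most $2gq\le4\ell/\lambda^3$. For each pair and each $(i,j)$, we will count the indices $k$ with
$$w_{ij}(k)=w_{ij}(h)-d,$$
and record that value if the count is positive.

**Count modulo $p$.** Choose a uniform integer $p\in\{P+1,\dots,2P\}$. Multiply, once, the polynomial matrices $(z^{A_{ik}\bmod p})$ and $(z^{B_{kj}\bmod p})$, and reduce modulo $z^p-1$. By (F1), this takes time $\widetilde O(\ell M/\lambda)$. The coefficient of $z^c$ in entry $(i,j)$ is the number of $k$ with $w_{ij}(k)\equiv c\pmod p$.

For each $(h,d)$ and $(i,j)$, look up the coefficient for $c\equiv w_{ij}(h)-d$. It remains to subtract the *false matches*: the triples $(i,k,j)$ for which $w_{ij}(k)-w_{ij}(h)+d$ is a nonzero multiple of $p$.

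**List the false matches.** Fix $h$, $d$ and $k$. Then
$$w_{ij}(k)-w_{ij}(h)+d=x_i-y_j,\quad\text{where } x_i=A_{ik}-A_{ih}+d,\ \ y_j=B_{hj}-B_{kj}. \tag{3}$$
Sort the indices $j$ by the key $(y_j\bmod p,\ y_j)$. For each $i$, the $j$ with $y_j\equiv x_i \pmod p$ form an interval, and those with $y_j=x_i$ form a subinterval. Find both by binary search, and list their difference.

This lists exactly the false matches, in time $\widetilde O(n_1+n_3)$ plus their number. The true matches, however numerous, are never listed.

Apart from the false matches, each pair $(h,d)$ thus costs $\widetilde O(n_1n_3+n_2(n_1+n_3))=\widetilde O(M)$. Over all pairs this is $\widetilde O(\ell M/\lambda^3)$.

**There are few false matches.** The integer in (3) does not depend on $p$ and has absolute value at most $4\ell$. If it is nonzero, it has at most $4\lambda$ divisors larger than $P$, because the complementary divisor is at most $4\ell/P\le4\lambda$. So $p$ divides it with probability at most $4\lambda/P\le 4\lambda^2/\ell$. The expected total number of false matches is therefore at most
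$$\frac{4\ell}{\lambda^3}\cdot V\cdot\frac{4\lambda^2}{\ell}=\frac{16V}{\lambda}.$$

Steps 2 and 3 together record every $C_{ij}$, for every choice of $H$ and $p$. The costs add up to the stated bound. ∎

## 4. Proof of Theorem 1

In case (b), put $\beta=1/3$. In both cases $\varepsilon\le\beta$, since the given algorithm writes $n^2$ outputs. Let $m=\lfloor n^\beta\rfloor$. We first show that
$$M^*(n,m,n\mid m)=O(n^{2+\beta-\varepsilon}). \tag{4}$$
Let $A$ and $B$ be an instance of this shape.

**Case (a).** For each $k\le m$, create a directed path $v_{k,-m}\to v_{k,-m+1}\to\dots\to v_{k,m}$. Add vertices $a_i$ and $b_j$ for $i,j\le n$. For the finite entries, add the edges
$$a_i\to v_{k,-A_{ik}}\qquad\text{and}\qquad v_{k,B_{kj}}\to b_j.$$
A route from $a_i$ to $b_j$ uses exactly one of the paths, so the distance is $2+(A\star B)_{ij}$. Since $\beta\le1/2$, the graph has $O(n)$ vertices and $O(n^{1+\beta})$ edges. Adding $O(n)$ isolated vertices meets the sparsity requirement. This proves (4).

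**Case (b).** Order the $O(n)$ triples $(k,u,v)$, with $1\le k\le m$ and $0\le u,v\le m$, by increasing $u+v$. Set $X_{i,(k,u,v)}=1$ exactly when $A_{ik}=u$, and $Y_{(k,u,v),j}=1$ exactly when $B_{kj}=v$. Pad $X$ and $Y$ with zeros to square matrices of order $O(n)$. The least witness for $(i,j)$ has $u+v=(A\star B)_{ij}$, and there is no witness if that entry is $\infty$. This again proves (4).

**Square min-plus products.** Apply Theorem 2 with $n_1=n_2=n_3=n$ and
$$\ell=\lfloor n^{3-\omega}\rfloor,\qquad \lambda=\lfloor n^{\varepsilon/5}\rfloor,\qquad s=\lfloor m/\lambda^4\rfloor .$$
Here $s\ge1$ for large $n$. Also $s\lambda^4\le m\le\ell$, because $\omega<5/2$ [CW90]. By (4),
$$M^*(n,n,n\mid\ell)=\widetilde O\!\left(n^{1-\beta}\lambda^4\cdot n^{2+\beta-\varepsilon}+\frac{n^{3+o(1)}}{\lambda}\right)\le n^{3-\varepsilon/5+o(1)}.$$

**APSP.** We use the usual split into short and long paths (see [Zwi02]). Let $L=\Theta(n^{\varepsilon/15})$ be a power of two.

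Square the weight matrix, with zero diagonal, $\log_2 L$ times. This finds all distances attained by paths of at most $L$ edges. Finite entries never exceed $L\ell$, so by (F2) the time is $L^2n^{3-\varepsilon/5+o(1)}$.

For every other connected pair, fix a shortest path; it has more than $L$ edges. A random set of $\Theta((n/L)\log n)$ vertices meets all these paths with high probability. Run Dijkstra's algorithm to and from each sampled vertex, and try that vertex as an intermediate point for every pair. This takes time $\widetilde O(n^3/L)$.

Both costs are $n^{3-\varepsilon/15+o(1)}$. ∎

**Remark.** The same calculation gives [CVX23, Theorem 1.2], with exponent $7/3$ for every $\omega$. Let $\rho\in[1/2,0.53)$ be the constant with $M(n,n^\rho,n)=n^{1+2\rho+o(1)}$. In case (b), apply Theorem 2 with the same $s$ and $\lambda$, but with $n_2=n^\rho$ and $\ell=n^{1-\rho}\ge m$. This gives
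$$M^*(n,n^\rho,n\mid n^{1-\rho})\le n^{2+\rho-\varepsilon/5+o(1)}.$$
By [CVX21], a polynomial saving over $n^{2+\rho}$ for this product gives a polynomial saving over $n^{2+\rho}$ for unweighted directed APSP.

## 5. The key reduction in its original form

The last term of the original inequality is a min-plus cost rather than a matrix multiplication cost, so it is not a formal consequence of Theorem 2. The same split into large and small improvements proves it.

**Theorem 3** ([CVX23, Theorem 3.2]). *For positive integers $r$, $s\le n_2$ and $t\le\ell$,*
$$M^*(n_1,n_2,n_3\mid\ell)=\widetilde O\Big(\frac{n_2}{s}M^*(n_1,s,n_3\mid t)+\frac{s\,n_1n_2n_3}{r}+s\,M^*(n_1,rn_2,n_3\mid \ell/t)\Big).$$

*Proof.* Keep the notation of Section 3, with finite entries and $g=\lceil\ell/t\rceil$. Fix $(i,j)$ and a minimizer $k^*$ of $w_{ij}$. Run Step 1 with $q=2s$. We will record $C_{ij}$ with probability at least $1/2$, so $O(\log N)$ independent rounds suffice for all entries.

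**Large improvements.** Form the blocks of Step 2 after randomly permuting the indices. Each $k\ne k^*$ shares the block of $k^*$ with probability at most $s/n_2$, independently of $H$. By (1) and Markov's inequality, with probability at least $1/2$ no other index in that block is better.

Suppose that this happens and that $C_{ij}\le U_{ij}-2g$. By (2), $k^*$ is then the unique minimizer of $\tilde w_{ij}$ in its block.

A unique minimizer can be read off bit by bit [AGMN92]. Its $b$-th bit is $1$ exactly when keeping only the indices whose $b$-th bit is $1$ leaves the minimum unchanged. Do this for every block and every entry, with $\widetilde O(1)$ oracle calls per block. Record $w_{ij}(k)$ whenever the bits spell a valid index $k$. This accounts for the first term.

**Small improvements.** For each $h\in H$ and each $k$, define $x_i,y_j$ by (3) with $d=0$. Sort the $y_j$ and *mark* every $\lceil n_3/r\rceil$-th one, in the manner of [Mat91]. There are at most $r$ marks. Then do the following.

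1. For each $h,k,i$, walk up the sorted list from the first $y_j\ge x_i$ until reaching a mark or the end. Record $w_{ij}(k)$ for every $j$ visited.
2. For each $h$, form two matrices whose inner indices are the pairs $(k,v)$, where $v$ is a marked value for $(h,k)$:
$$\hat A_{i,(k,v)}=x_i-v,\qquad \hat B_{(k,v),j}=v-y_j .$$
Replace entries outside $[-2g,0]$ by $\infty$. Record $w_{ij}(h)+(\hat A\star\hat B)_{ij}$ whenever it is finite. By (3), this is one of the values $w_{ij}(k)$.

Suppose $C_{ij}>U_{ij}-2g$. For $k=k^*$ and an $h$ attaining $U_{ij}$, identity (3) gives $x_i\le y_j<x_i+2g$. Either the walk reaches $j$, or it stops earlier at a mark $v$ with $x_i\le v\le y_j$. In the second case, both $x_i-v$ and $v-y_j$ lie in $[-2g,0]$. Either way, $C_{ij}$ is recorded.

The walks take $O(sn_1n_2(1+n_3/r))$ steps. After shifting the entries by $2g$, the at most $2s$ products cost $O(s\,M^*(n_1,rn_2,n_3\mid\ell/t))$ by (F2). Up to logarithmic factors, that bound also covers Step 1, the sorting and searching, and the additive $sn_1n_2$. ∎
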